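\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\cc}[1][n]{\{0,1\}^{#1}}
\newcommand{\poly}{{\rm poly}}
\newcommand{\AC}{\mathbf{AC^0}}
\newcommand{\Dict}{{\sf Dictator}}
\newcommand{\Maj}{{\sf Majority}}
\newcommand{\Parity}{{\sf XOR}}
\newcommand{\Sl}{{\sf Slice}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}[corollary]{Proposition}
\newtheorem{lemma}[corollary]{Lemma}
\newtheorem{question}[corollary]{Question}
\newtheorem{problem}[corollary]{Problem}

\begin{document}

\title{On Constant-Depth Bijections between Boolean Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{mapping from $f$ to $g$} is a permutation $\psi$ of $\cc$ with $g\circ\psi=f$.
We construct, for odd $n$, a mapping from $\Dict$ to $\Maj$ that is computed by circuits of constant depth and polynomial size.
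Thus an $\AC$ circuit can map $\cc[n-1]$ bijectively onto the Hamming ball, and can sample $(y,\Maj(y))$ with no error from exactly $n$ random bits.
This answers two questions of Lovett and Viola (CCC 2011), which motivated the study of Lipschitz bijections on the hypercube.

More generally, for every $w$ there is an $\AC$ bijection from the integers below $\binom nw$ onto the strings of weight $w$, and the circuit also computes all prefix sums of its output.
In particular, some $\AC$ permutation of $\cc$ lists the cube in order of Hamming weight.

Finally, every set accepted by a read-once branching program of polynomial width has such a bijection of constant depth and size $n^{O(\log^{\varepsilon}n)}$, for every fixed $\varepsilon>0$.
\end{abstract}

\section{Introduction}

Following Rao and Shinkar~\cite{RS18}, we call a permutation $\psi$ of $\cc$ a \emph{mapping from $f$ to $g$} if $g\circ\psi=f$.
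When $f$ is $\Dict(x)=x_1$, such a mapping is a change of variables after which $g$ can be read from a single bit.
It gives a bijection from $\cc[n-1]$ onto $g^{-1}(1)$, and it turns $n$ random bits into an exact sample of $(y,g(y))$.

The mapping may be much easier to compute than $g$.
The standard example~\cite{Bab87,BL87} is the telescoping map $x\mapsto(x_1+x_2,\dots,x_{n-1}+x_n,x_n)$ over $GF(2)$.
It is a mapping from $\Dict$ to $\Parity$ in which each output bit reads at most two input bits, although $\Parity$ is not in $\AC$.
We show that an $\AC$ change of variables exists for every balanced symmetric function.

\subsubsection*{Bijections between $\Dict$ and $\Maj$}

The following two questions are due to Lovett and Viola~\cite{LV12}. We state them as in~\cite[Section 1.2]{BCS16}.

\begin{problem}\label{prob:LV}
Let $n$ be odd. Is there an $\AC$ bijection from $\cc[n-1]$ onto the Hamming ball $\Maj^{-1}(1)\subset\cc$?
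Is there an $\AC$ bijection from $\cc$ onto $\{(y,\Maj(y)):y\in\cc\}$?
\end{problem}

Lovett and Viola proposed to rule out the first bijection by showing that it must stretch a typical edge of the cube by more than $\poly(\log n)$, which $\AC$ maps cannot do~\cite{Bop97}.
Benjamini, Cohen and Shinkar~\cite{BCS16} closed this route by constructing a bi-Lipschitz bijection.
Their bijection is in $\mathbf{TC^0}$ and not in $\AC$, so Problem~\ref{prob:LV} was left open.
The stretch of bijections was studied further in~\cite{RS18,JS21,BS23}.

If one gives up exactness and allows $\poly(n)$ random bits, then $\AC$ suffices.
Viola~\cite{Vio12} sampled $(y,\Maj(y))$ with error $2^{-n}$, using the parallel generation of random permutations from~\cite{MV91,Hag91}.
Lower bounds are known for weaker samplers, such as local maps and shallow decision trees~\cite{Vio12,FLRS23,KOW24,KOW25}.

We show that both questions have a positive answer.

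\begin{theorem}\label{thm:maj}
For every odd $n$ there is a mapping $\psi$ from $\Dict$ to $\Maj$ computed by a circuit of depth $O(1)$ and size $n^{O(1)}$.
\end{theorem}

The two bijections of Problem~\ref{prob:LV} are $z\mapsto\psi(1\circ z)$ and $x\mapsto(\psi(x),x_1)$.\footnote{The inverse of $\psi$ is not in $\AC$, since its first bit is $\Maj$. Nor can $\psi$ be local. The number of points of the ball with $y_1=1$ is $2^{n-2}+\frac12\binom{n-1}{(n-1)/2}$, which for large $n$ is not divisible by any power of two exceeding $n$. Hence $\psi_1$ depends on $n-O(\log n)$ input bits.}

\subsubsection*{Bijections onto symmetric sets}

Say that a circuit \emph{enumerates} a set $S$ if it maps the integers $0,\dots,|S|-1$, written in binary, bijectively onto $S$.
Let $\Sl(n,w)$ be the set of $n$-bit strings of weight $w$.
Our main theorem is proved in Sections~\ref{sec:borrow} and~\ref{sec:slice}.

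\begin{theorem}\label{thm:slice}
For all $0\le w\le n$ there is a circuit of depth $O(1)$ and size $n^{O(1)}$ that enumerates $\Sl(n,w)$.
Along with each string $y$ it outputs the integers $y_1+\dots+y_t$ for all $t\le n$.
The constants do not depend on $w$.
\end{theorem}

\begin{corollary}\label{cor:sym}
Every symmetric subset of $\cc$ can be enumerated in $\AC$, together with prefix sums, and with its slices listed in any prescribed order. In particular:
\begin{enumerate}
\item Some $\AC$ permutation of $\cc$ lists the cube in order of weight.
\item For every symmetric $g$ there is an $\AC$ bijection from $\cc$ onto $\{(y,g(y)):y\in\cc\}$.
\item For every balanced symmetric $g$ there is an $\AC$ mapping from $\Dict$ to $g$.
\end{enumerate}
\end{corollary}

Indeed, give the slices consecutive intervals of integers. Finding the interval of the input and subtracting its left endpoint are $\AC$ operations.
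The second item holds because the weight is one of the prefix sums.
For the third, list $g^{-1}(0)$ first and let $x_1$ be the most significant bit.
Theorem~\ref{thm:maj} is the case $g=\Maj$.

\subsubsection*{Bijections onto sets accepted by branching programs}

With slightly superpolynomial size we can treat many more sets. We prove the following in Section~\ref{sec:bp}.

\begin{theorem}\label{thm:bp}
Let $\emptyset\ne S\subseteq\cc$ be accepted by a read-once branching program of width $W$ that reads its input in a fixed order.
For every constant $\Delta\ge1$, the set $S$ is enumerated by a circuit of depth $O(\Delta)$ and size
\[
(nW)^{O(1)}\cdot\big(W(2+\log|S|)\big)^{O(\log^{1/\Delta}n)}.
\]
The circuit also outputs the accepting path of the string.
\end{theorem}

This covers tribes, recursive majority, and halfspaces with polynomially bounded integer weights.

\subsubsection*{Techniques}

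Theorem~\ref{thm:bp} is proved by divide and conquer, and an output bit is found by following $\log n$ pointers.
For Theorem~\ref{thm:slice} we remove the pointer chasing in two steps.

First we borrow a few extra input bits, which may be returned in scrambled form.
They let us arrange that, at each relevant node of the recursion, a known place in the input holds either the low-order digits of the next weight or the current pointer itself.
Second, we find the borrowed bits inside the string, since exchanging $01$ and $10$ preserves the weight.
Very few strings lack enough such pairs, and we absorb those strings into the rest.

Several ingredients have precedents.
Decoding along a tree of partial sums is close to P\u{a}tra\c{s}cu's succinct data structures~\cite{Pat08}, and the ``main pieces'' below are a variant of his spill-over representation. His encoding leaves some inputs unused, whereas a bijection must use all of them.
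Splitting along binary expansions is in the spirit of Knuth and Yao~\cite{KY76}.
Borrowing bits is reminiscent of catalytic computation~\cite{BCKLS14}, and the pairs $01,10$ are von Neumann's~\cite{vN51}.
The absorption step uses a triangular change of variables of the kind used by H\aa stad~\cite{Has87}.

\subsection{Notation}

Throughout, $n$ is sufficiently large, $\ell=\lceil\log_2(n+1)\rceil$ and $Q=2^\ell$.
Circuits have unbounded fan-in. ``In $\AC$'' means depth $O(1)$ and size $n^{O(1)}$ with absolute constants, even when the input is shorter than $n$.
We write $[0,K)$ for $\{0,\dots,K-1\}$, and $\circ$ for concatenation of strings.
We use three standard facts.

\begin{description}
\item[(F1)] Every function of $O(\ell)$ bits is in $\AC$. So we can read a substring at a computed position, select among $\poly(n)$ computed values, and try $\poly(n)$ guesses in parallel.
\item[(F2)] Given the tables of $O(\ell)$ maps on a set of size $V\ge2$, their composition can be computed in depth $O(\Delta)$ and size $\poly(\ell)V^{O(\ell^{1/\Delta})}$.
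To see this, compose blocks of $O(\ell^{1/\Delta})$ maps by trying all intermediate values, and repeat $\Delta$ times~\cite{Nep70}.
For $V=\poly(\ell)$ and $\Delta=2$ this is in $\AC$.
\item[(F3)] The sum of $O(\ell)$ integers of $O(\ell)$ bits is in $\AC$. (Use (F1) for the column sums and (F2) for the carries.)
\end{description}

The \emph{tree} on $\{1,\dots,N\}$, where $N\le n$, has this interval as its root.
An interval with $N'\ge2$ elements has a left child of size $\lceil N'/2\rceil$ and a right child of size $\lfloor N'/2\rfloor$.
The depth is at most $\ell$, and each child has between $1/3$ and $2/3$ of the elements of its parent.

\section{A Bijection onto the Inputs of a Branching Program}\label{sec:bp}

This section proves Theorem~\ref{thm:bp} and sets up the language used later. We begin with two simple lemmas.

\begin{lemma}\label{lem:pack}
Consider items of volumes $2^{a_1},\dots,2^{a_q}$, with total volume $V$.
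\begin{enumerate}
\item They can be divided into groups whose volumes are the distinct powers of two in the binary expansion of $V$.
\item If $2^d$ divides $V$ and all $a_j\le d$, they can be divided into groups of volume $2^d$.
\item If $V=2^a$, there are strings $c_j$ such that the subcubes $\cc[a_j]\times\{c_j\}$ partition $\cc[a]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first item, merge two items of equal volume for as long as possible.
For the second, merge only volumes below $2^d$. Distinct powers of two below $2^d$ sum to less than $2^d$, so none remain.
For the third, undo the merges, each time splitting a subcube along its last free coordinate.
\end{proof}

\begin{lemma}\label{lem:glue}
Suppose $S\subseteq\cc$ is partitioned into $q$ sets, each the image of an injective map on a cube.
Then $S$ is enumerated by the circuits for these maps, with $O(1)$ additional depth and $\poly(n,q)$ additional size.
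\end{lemma}

\begin{proof}
Give the cubes consecutive intervals of integers, in order of decreasing dimension.
Each interval is obtained by fixing the high-order bits.
These bits select the map, and the low-order bits are its input.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bp}]
The program has layers $V_0,\dots,V_n$ of at most $W$ vertices each, and the edges leaving a vertex have distinct labels in $\{0,1\}$.
After merging the accepting vertices, $S$ corresponds to the paths between two fixed vertices.

For a node $v=\{i+1,\dots,j\}$ of the tree and $\beta\in V_i$, $\gamma\in V_j$, let $X_v(\beta,\gamma)$ be the set of paths from $\beta$ to $\gamma$.
Create a \emph{piece} $(\beta,\gamma,a)$ of \emph{dimension} $a$ for each term $2^a$ in the binary expansion of $|X_v(\beta,\gamma)|$.
A piece of dimension $a$ has \emph{volume} $2^a$, and is to be accompanied by a \emph{data string} in $\cc[a]$.

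Let $v$ be internal. Consider all pairs formed by a piece $(\beta,\xi,a_1)$ of its left child and a piece $(\xi,\gamma,a_2)$ of its right child, where $\xi$ is arbitrary.
Give such a pair volume $2^{a_1+a_2}$. The total volume is $|X_v(\beta,\gamma)|$.
By Lemma~\ref{lem:pack}, we can assign to each pair a piece of $v$ and a suffix $c$ with the following property.
Every data string of every piece has a unique expression
\begin{equation}\label{eq:split}
z_1\circ z_2\circ c,\qquad z_1\in\cc[a_1],\quad z_2\in\cc[a_2],
\end{equation}
where $c$ is the suffix of a pair assigned to that piece.
We call such an assignment a \emph{splitting rule}.
It is a bijection from the pieces with data at $v$ to the compatible pairs of pieces with data at the children.

At a leaf, match the pieces with data to the at most two edges of $X_v(\beta,\gamma)$.
Applying the splitting rules from the root downwards gives a bijection from the pieces with data at the root onto $S$.

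Let $z$ be the data of the root. The data of any node is a substring $z_{p+1}\cdots z_{p+a}$, and we call $p$ the \emph{address} of the node.
If a node has address $p$, its children have addresses $p$ and $p+a_1$.
With $E=\lfloor\log_2|S|\rfloor$ we have $p+a\le E$, so the pair (piece, address) takes at most $W^2(E+1)^2$ values at each node.
For each value, the values at the children are found by testing at most $W(E+1)^2$ suffixes against $z$.
Hence the tables of all transitions along a root-to-leaf path are computed from $z$ in constant depth and size $\poly(nW)$.
Compose them by (F2). This gives the edge used at each leaf, and Lemma~\ref{lem:glue} completes the proof.
\end{proof}

The set $\Sl(N,w)$ is accepted by a program of width $w+1$ whose vertices record the prefix sums, and $\log_2|\Sl(N,w)|\le w\ell$.
Taking $\Delta=2$ gives the sparse case of Theorem~\ref{thm:slice}.

\begin{corollary}\label{cor:sparse}
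If $w\le N\le n$ and $w\le2\ell^4$, then $\Sl(N,w)$ can be enumerated in $\AC$ together with prefix sums.
\end{corollary}

From now on, whenever a circuit outputs an element of a slice, we require it to output the prefix sums as well.

\section{A Bijection onto a Slice with Borrowed Bits}\label{sec:borrow}

The core of the paper is the following proposition.

\begin{proposition}\label{prop:borrow}
There is an absolute constant $c_0$ with the following property.
Let $0\le w_*\le N_*\le n$ and $c_0w_*/\ell^2\le R\le n$, and put $X=\Sl(N_*,w_*)$.
Then there is a disjoint union $\Omega$ of $\poly(n)$ cubes such that:
\begin{enumerate}
\item There is an $\AC$ bijection $\Omega\times\cc[R]\to X\times\cc[R]$.
\item There are a bijection $D\colon\Omega\to X$ and $\AC$ maps $U,D^*$ on $\Omega\times\cc[R]$ such that every $U(\omega,\cdot)$ is a permutation of $\cc[R]$, and $D^*(\omega,r)=D(\omega)$ whenever $U(\omega,r)=0^R$.
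\end{enumerate}
\end{proposition}

In the second item $D$ itself need not be in $\AC$. The one string $r$ with $U(\omega,r)=0^R$ serves as a hint for computing $D(\omega)$.

The case $N_*=0$ is trivial, so we work with the tree on $\{1,\dots,N_*\}$.
We first choose pieces and splitting rules, then describe how the borrowed bits are used, and then define the mapping.

\subsection{The pieces}

Fix a node $v$ of size $N$ and a weight $0\le w\le N$. Put $C=\binom Nw$ and $\mu=\min(w,N-w)$.
Let $d\ge0$ be the least integer with $C<2Q^52^d$.
Expanding the low-order digits of $C-2(2^d-1)$ in binary, we can write
\[
C=K2^d+\sum_{a<d}m_a2^a,\qquad m_a\in\{2,3\}.
\]
The \emph{main} pieces of weight $w$ at $v$ are the triples $(w,d,i)$ with $i\in[0,K)$.
The \emph{thin} pieces are the triples $(w,a,i)$ with $a<d$ and $i\in[0,m_a)$.
A piece $(w,a,i)$ has dimension $a$, \emph{shape} $(w,a)$ and \emph{index} $i$.

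The thin pieces have total volume less than $3\cdot2^d$, and there are none if $d=0$.
If $d>0$ then $C\ge Q^52^d$. Therefore
\begin{equation}\label{eq:K}
K<2Q^5,\qquad K2^d\ge(1-3Q^{-5})C,\qquad\text{and }K\ge Q^5/2\text{ if }d>0.
\end{equation}

Suppose $v$ is internal, with children of sizes $N_1,N_2$. Let
\[
P(j)=\binom{N_1}{j}\binom{N_2}{w-j}\Big/\binom Nw
\]
be the probability that the left part of a random string of $\Sl(N,w)$ has weight $j$.
A \emph{pair} now consists of a piece of each child, with weights summing to $w$. The pairs have total volume $C$.
A pair is \emph{main} if both of its pieces are.
Given a splitting rule as in~\eqref{eq:split}, a main piece of $v$ is \emph{$j$-pure} if all pairs assigned to it are main and have left weight $j$.

\begin{lemma}\label{lem:split}
There is a splitting rule such that:
\begin{enumerate}
\item For each thin shape, all pairs assigned to pieces of that shape have the same left shape and the same right shape.
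\item For each $j$, at least $(P(j)-32Q^{-5})K$ main pieces are $j$-pure.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pack}(3), it suffices to distribute the pairs among the pieces so that volumes match.
For a left weight $j$, let $C_1,C_2$ and $d_1,d_2$ be the parameters of the children.
Then $d_1+d_2\le d$. This is clear if some $d_i=0$, and otherwise $C\ge C_1C_2\ge Q^{10}2^{d_1+d_2}$.
So every pair has volume at most $2^d$.

If $d=0$, each piece receives one pair, and exactly $P(j)K$ pieces are $j$-pure. Assume $d>0$.
By~\eqref{eq:K}, the main pairs of left weight $j$ have total volume at least
\begin{equation}\label{eq:vol}
(1-6Q^{-5})P(j)C\ \ge\ P(j)C-12\cdot2^d.
\end{equation}

\emph{Thin pieces.}
Since $C>n^5$, we have $\mu\ge6$.
So the probability that one of the two parts of a random string of $\Sl(N,w)$ is constant is at most $4(2/3)^6<1/2$.
Hence some $j_0$ has $P(j_0)\ge1/(2Q)$ and $C_1,C_2\ge2$.
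We fill all thin pieces using this left weight. For it, each child has at least two pieces of every dimension up to $d_1$ or $d_2$, respectively.

For $a<d_1+d_2$, choose $a_1\le d_1$ and $a_2\le d_2$ with $a_1+a_2=a$.
There are at least four pairs with these dimensions, and none is main. Give one to each of the $m_a\le3$ pieces of dimension $a$.
For $d_1+d_2\le a<d$, give each piece of dimension $a$ a set of $2^{a-d_1-d_2}$ main pairs.
This uses volume less than $3\cdot2^d$, while by~\eqref{eq:vol} at least $(Q^4/2-12)2^d$ is available.

\emph{Main pieces.}
The unused pairs have total volume exactly $K2^d$.
For each $j$, fill as many main pieces as possible with unused main pairs of left weight $j$.
By~\eqref{eq:vol}, this fills at least
\[
P(j)C/2^d-12-3-1\ \ge\ P(j)K-16\ \ge\ (P(j)-32Q^{-5})K
\]
pieces. Distribute the remaining pairs among the remaining main pieces by Lemma~\ref{lem:pack}(2).
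\end{proof}

Fix such a rule for every internal node and every weight.

\subsection{The registers}

We keep the notation above. Call $j$ \emph{typical} if $P(j)>0$ and $|j-wN_1/N|\le\ell\sqrt\mu$.
Let $L=L(\mu)$ be the largest power of two that is at most $\max(1,\sqrt\mu/\ell)$.

\begin{lemma}\label{lem:hyper}
For every residue $c$, the sum of $P(j)$ over typical $j\equiv c\pmod L$ is at least $1/L-Q^{-4}$.
\end{lemma}

\begin{proof}
The case $\mu=0$ is trivial. Otherwise let $J$ have distribution $P$.
The positions of the minority symbol are a sample of size $\mu$ without replacement.
By Hoeffding's inequality~\cite{Hoe63}, $J$ is atypical with probability at most $2e^{-2\ell^2}$.

Suppose $L>1$. A hypergeometric variable is distributed as a sum of independent Bernoulli variables (\cite{VM82}; see also~\cite{Pit97}). The variance of $J$ is
\[
\sigma^2=\frac{w(N-w)N_1N_2}{N^2(N-1)}\ge\frac\mu9 .
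\]
A Bernoulli variable of mean $q$ satisfies $|1-q+qe^{\mathrm i\theta}|\le\exp(-q(1-q)(1-\cos\theta))$.
If $\theta=2\pi t/L$ with $0<t<L$, then $1-\cos\theta\ge8/L^2$, so
\[
|\mathbb E e^{\mathrm i\theta J}|\le e^{-8\sigma^2/L^2}\le e^{-8\ell^2/9}.
\]
By Fourier inversion, $\Pr[J\equiv c \pmod L]$ is within $e^{-8\ell^2/9}$ of $1/L$.
The two errors sum to less than $Q^{-4}$.
\end{proof}

Let $M=Q^{10}$. A \emph{register} is an element $r\in[0,M)$, viewed as a pair $(g,u)\in[0,Q^2)\times[0,Q^8)$.
For $p\in[0,Q)$, we say that $r$ \emph{announces} $(w,p)$ if $g=wQ+p$.
The next lemma mixes the index of a main piece with a register.
Afterwards the left weight is determined by $w$ and the register, unless the register announces the weight and the address.

\begin{lemma}\label{lem:mix}
There is a function $T=T_{v,w}$ on $[0,Q^8)$ such that $T(u)$ is typical and $T(u)\equiv u\pmod L$ for all $u$, and such that the following holds.
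For every $p\in[0,Q)$ there is a permutation $(i,r)\mapsto(i',r')$ of $[0,K)\times[0,M)$ satisfying:
\begin{enumerate}
\item If $r=(g,u)$ does not announce $(w,p)$, then the main piece of index $i'$ is $T(u)$-pure.
\item $i'\in\{b,b+1\}$, where $b$ depends only on $v,w,p,r$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a permutation $\tau$ of $[0,M)$ to be chosen later, define $(i',r')$ by
\[
\tau(r)K+i=i'M+r'.
\]
This is a permutation. Since $K\le M$, the second item holds with $b=\lfloor\tau(r)K/M\rfloor$.

Call $x\in[0,M)$ \emph{$j$-good} if $\lfloor(xK+i)/M\rfloor$ is the same for all $i\in[0,K)$ and is the index of a $j$-pure piece.
Each $j$-pure piece accounts for at least $M/K-2$ such $x$.
By Lemma~\ref{lem:split} and~\eqref{eq:K}, the number $G_j$ of $j$-good values satisfies $G_j\ge M(P(j)-36Q^{-5})$.
Fix a residue $c$ and sum over the at most $Q$ typical $j\equiv c\pmod L$.
Lemma~\ref{lem:hyper} and $L\le Q$ give
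\[
\sum_j\Big\lfloor\frac{G_j}{Q^2-1}\Big\rfloor
\ \ge\ (Q^8+Q^6)\Big(\frac1L-37Q^{-4}\Big)-Q
\ \ge\ \frac{Q^8}{L}+Q^5-74Q^4-Q\ \ge\ \frac{Q^8}{L}.
\]
Exactly $Q^8/L$ values of $u$ are congruent to $c$.
So we can choose $T$ with typical values, with $T(u)\equiv u\pmod L$, and with $(Q^2-1)|T^{-1}(j)|\le G_j$ for all $j$.

Given $p$, exactly $(Q^2-1)|T^{-1}(j)|$ registers have $T(u)=j$ and do not announce $(w,p)$.
Let $\tau$ send them to distinct $j$-good values, and extend $\tau$ arbitrarily to a permutation.
\end{proof}

Given a shape at an internal node $v$ and a value $u$, we define the \emph{regular} shapes of the children.
For a thin shape they are given by Lemma~\ref{lem:split}(1).
For the main shape of weight $w$ they are the main shapes of weights $T_{v,w}(u)$ and $w-T_{v,w}(u)$.
The key point is that many regular steps can be carried out at once.

\begin{lemma}\label{lem:path}
Fix a downward path $v_0,\dots,v_h$ in the tree and a shape at $v_0$.
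Given $u_0,\dots,u_{h-1}$, let the shape at $v_{t+1}$ be the regular one determined by the shape at $v_t$ and by $u_t$.
Then all these shapes can be computed from $u_0,\dots,u_{h-1}$ in $\AC$.
\end{lemma}

We prove Lemma~\ref{lem:path} in Section~\ref{sec:path}, after using it.

\subsection{The mapping}

\begin{proof}[Proof of Proposition~\ref{prop:borrow}]
Let $\Omega$ be the set of pieces of weight $w_*$ at the root, each with a data string $z$.
Let $k$ be the power of two in $[\ell^4,2\ell^4)$.
Arrange the borrowed bits into registers $r_{t,\sigma}$, one for each depth $0\le t<\ell$ and each multiple $\sigma$ of $k$ in $[1,w_*]$.
This takes at most $10w_*/\ell^2$ bits. Spare bits are left unchanged.

We visit the tree from the root downwards.
The \emph{state} of a visited node consists of its name, the piece $(w,a,i)$ it receives, its address $p$, and its \emph{offset} $\alpha$, which is the total weight to its left.
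A state has $O(\ell)$ bits. The root has $p=\alpha=0$, and always $p\le n<Q$.

A visited node is \emph{light} if $w<k$, and \emph{heavy} otherwise.
The \emph{slot} of a heavy node is the unique integer in its \emph{range} $(\alpha,\alpha+w]$ that is divisible by the highest power of two. It is a multiple of $k$.
A heavy node of depth $t$ and slot $\sigma$ owns the register $r_{t,\sigma}$.
Nodes of equal depth have disjoint ranges, so no register has two owners.
At a visited node we do the following.

\begin{itemize}
\item If the node is light, output its part of the string, using a fixed $\AC$ bijection from its pieces of weight $w$ with data onto the corresponding slice.
To get this bijection, give the pieces intervals as in Lemma~\ref{lem:glue} and apply Corollary~\ref{cor:sparse}.
\item If the node is heavy and its piece is main, first \emph{mix}: replace the index and the register $(i,r)$ by $(i',r')$, using Lemma~\ref{lem:mix} with the address $p$.
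Then, for main and thin pieces alike, apply the splitting rule and visit both children.
\end{itemize}

The output is the resulting string $y\in X$ and the final registers.
Given the state of a node, one step of this procedure is in $\AC$, by (F1) and because the splitting rule tests only $\poly(n)$ suffixes.

\paragraph{The mapping is a bijection.}
The domain and the codomain have equal size, so it suffices to recover the input from the output.
The string $y$ determines all weights and offsets, and hence the visited nodes and the owners of the registers.
We claim that, given also the address of a visited node, we can recover the piece and data it received and the initial values of the registers owned in its subtree.

This is clear for a light node.
For a heavy node, the left child has the same address, so induction applies to it.
This reveals the dimension of the left child and hence the address of the right child, so induction applies to the right child too.
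Now invert the splitting rule, and then invert the mixing if the piece is main.
The claim for the root, whose address is $0$, proves injectivity.

\paragraph{The mapping is in $\AC$.}
Fix a root-to-leaf path $v_0,v_1,\dots$, and let $v_h$ be its first light node.
It suffices to compute the states of $v_0,\dots,v_h$, in parallel for all paths.
These states give the final registers, the bits of $y$, and, through the offsets, the prefix sums.

Call a step $t<h$ \emph{announced} if the piece at $v_t$ is main and its register announces the weight and address of $v_t$.
In every other step the children receive their regular shapes.
In every step the index passed to the splitting rule is $b_t+c_t$ with $c_t\in\{0,1,2\}$.
Here $b_t$ is given by Lemma~\ref{lem:mix}(2) for a main piece, and $b_t=0$ for a thin piece.
So $b_t$ is determined by the shape, the address and the register.

We guess $h$, the set of announced steps, the numbers $c_t$, and the slots of $v_0,\dots,v_{h-1}$.
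The first three have $O(\ell)$ bits in total.
To count the slot sequences, note that the ranges are nested, and pick a point $\rho$ in the last one.
If $2^{e_t}$ is the highest power of two dividing the slot of $v_t$, then that slot is the only multiple of $2^{e_t}$ in its range.
So it is $\rho$ rounded up or down to a multiple of $2^{e_t}$.
Also $\ell\ge e_0\ge e_1\ge\cdots$.
There are therefore at most $n\cdot2^\ell\binom{2\ell}{\ell}=\poly(n)$ slot sequences of each length, and $\poly(n)$ guesses in all.

A guess fixes the location of every register used on the path. We compute candidate states in three rounds.
\begin{enumerate}
\item For each announced $t$, read the weight and address of $v_t$ from its register.
The shape is main and the index is $b_t+c_t$. The splitting rule gives the piece and address of $v_{t+1}$.
\item We now know the shape and address at the start of every maximal run of unannounced steps.
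Lemma~\ref{lem:path}, run for all possible starting shapes, gives the shapes along the run. Then (F1) gives the shapes of the siblings.
Each address in the run is the starting address plus the dimensions of the left siblings passed, so it is computed by (F3).
\item For each unannounced $t$ we now know $b_t+c_t$, so the splitting rule gives the piece of $v_{t+1}$.
Each offset is a sum of weights of left siblings, and is computed by (F3).
\end{enumerate}
Finally, check that $v_0,\dots,v_{h-1}$ are heavy, that $v_h$ is light, and that each candidate state follows from the previous one by one step of the procedure, starting from the true state of the root.
The correct guess passes. By induction on $t$, every guess that passes yields the true states.
An OR over the passing guesses completes the proof of the first item.

\paragraph{The second item.}
Let $D$ be the same procedure with no mixing and no registers. It is a bijection from $\Omega$ to $X$.
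For each multiple $\sigma$ of $k$ in $[1,w_*]$, follow from the root the visited nodes whose range contains $\sigma$, and stay put on reaching a light node.
Let $s_{t,\sigma}$ be the state after $t$ steps, for $0\le t\le\ell$.
Then $s_{0,\sigma}$ is the state of the root, and $s_{t+1,\sigma}=F_\sigma(s_{t,\sigma},z)$ for an $\AC$ map $F_\sigma$, which we define arbitrarily on malformed states.

This time divide $r\in\cc[R]$ into fields $r_{t,\sigma}$, each long enough for a state. This takes $O(w_*/\ell^2)$ bits.
Let $U(\omega,r)$ keep the spare bits and have the fields
\[
r_{0,\sigma}\oplus s_{0,\sigma}\qquad\text{and}\qquad r_{t+1,\sigma}\oplus F_\sigma(r_{t,\sigma},z)\quad(0\le t<\ell).
\]
The map $U$ is in $\AC$. It is triangular in $r$, and so is a permutation for each $\omega$.
If $U(\omega,r)=0^R$, then $r_{t,\sigma}=s_{t,\sigma}$ for all $t$ and $\sigma$.
In that case $r$ lists the states of all heavy nodes, since each of their ranges contains a multiple of $k$.
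Every light node is the root or a child of a heavy node.
So $D(\omega)$ can be computed from $(\omega,r)$ in $\AC$, and this computation is $D^*$.
\end{proof}

\subsection{Following regular steps in parallel}\label{sec:path}

\begin{proof}[Proof of Lemma~\ref{lem:path}]
While the shape is thin, the next shape does not depend on the input. The regular children of a main shape are main.
So we may hardwire the initial thin segment and assume that all shapes are main.
It remains to compute the weights $w_t$. We do so by confining each $w_t$ to a short list.

In this proof let $N_t$ be the size of $v_t$, and put
\[
\mu_t=\min(w_t,N_t-w_t),\qquad \theta_t=N_{t+1}/N_t\in[1/3,2/3],\qquad \lambda_t=\sqrt{\mu_0N_t/N_0}.
\]
All values of $T$ are typical. So, whichever child the path takes,
\[
|w_{t+1}-\theta_tw_t|\le\ell\sqrt{\mu_t}.
\]
The same bound holds for the number of zeros, and hence $|\mu_{t+1}-\theta_t\mu_t|\le\ell\sqrt{\mu_t}$.
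It follows that $|\sqrt{\mu_{t+1}}-\sqrt{\theta_t\mu_t}|\le2\ell$. (If $\mu_t=0$ then $\mu_{t+1}=0$.)
Since $\lambda_{t+1}=\sqrt{\theta_t}\,\lambda_t$ and $t\le\ell$, induction gives
\begin{equation}\label{eq:mu}
|\sqrt{\mu_t}-\lambda_t|\le2\ell^2 .
\end{equation}
For $j<t$ we have $(N_t/N_{j+1})\lambda_j\le\sqrt3\,\lambda_t\sqrt{N_t/N_{j+1}}\le2\lambda_t$. Therefore
\begin{equation}\label{eq:window}
\Big|w_t-\frac{w_0N_t}{N_0}\Big|\le\sum_{j<t}\frac{N_t}{N_{j+1}}\,\ell\,(\lambda_j+2\ell^2)\le2\ell^2(\lambda_t+\ell^2).
\end{equation}

Let $\Lambda_t$ be the largest power of two that is at most $\max(1,\lambda_t/\ell-2\ell)$. It does not depend on the input.
We have $\lambda_t\le4\ell^2\Lambda_t$, so the bound in~\eqref{eq:window} is at most $10\ell^4\Lambda_t$.

For $j<t$, \eqref{eq:mu} gives $\sqrt{\mu_j}/\ell\ge\lambda_t/\ell-2\ell$, so $\Lambda_t$ divides $L(\mu_j)$.
Thus, modulo $\Lambda_t$, we have $w_{j+1}\equiv u_j$ if the path turns left at $v_j$, and $w_{j+1}\equiv w_j-u_j$ if it turns right.
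So $w_t$ is congruent modulo $\Lambda_t$ to a fixed signed sum of some of $w_0,u_0,\dots,u_{t-1}$, which we compute by (F3).

The interval~\eqref{eq:window} contains at most $20\ell^4+1$ integers of this residue.
We have thus computed in $\AC$, for all $t$ in parallel, a list of $O(\ell^4)$ numbers containing $w_t$.
By (F1) we tabulate the regular step as a map from positions in the $t$th list to positions in the next list, with an extra symbol for leaving the lists.
These are at most $\ell$ maps on a set of size $O(\ell^4)$, so (F2) computes every $w_t$ in $\AC$.
\end{proof}

\section{A Bijection onto a Slice}\label{sec:slice}

We now dispense with the borrowed bits.
Call a subset of a slice an \emph{$\AC$ cube} if it is the image of an injective $\AC$ map on some $\cc[a]$.
By Lemma~\ref{lem:glue}, it suffices to partition $X=\Sl(n,w)$ into $\poly(n)$ such sets.

\begin{proof}[Proof of Theorem~\ref{thm:slice}]
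By splitting on the last bit we may assume $n=2\nu$, and by complementing we may assume $w\le\nu$.
By Corollary~\ref{cor:sparse} we may assume $w>2\ell^4$.
Put $R=\lceil c_0w/\ell^2\rceil$.

Group the coordinates into $\nu$ consecutive pairs, and call a pair \emph{mixed} if it is $01$ or $10$.
Let $X_m\subseteq X$ be the set of strings with $m$ mixed pairs. These strings have $e=(w-m)/2$ pairs equal to $11$.
There is a bijection
\begin{equation}\label{eq:assemble}
\Sl(\nu,m)\times\Sl(\nu-m,e)\times\cc[m]\ \longrightarrow\ X_m,
\end{equation}
defined on $(y,y',f)$ as follows. Let $c=y_1+\dots+y_t$.
The $t$th pair is $(f_c,1-f_c)$ if $y_t=1$, and is $(y'_{t-c},y'_{t-c})$ otherwise.
The first $t$ pairs have total weight $c+2(y'_1+\dots+y'_{t-c})$.
So, given the prefix sums of $y$ and $y'$, the image and its prefix sums are computed in $\AC$.

Since $m,e\le w$, Proposition~\ref{prop:borrow} applies to both slices in~\eqref{eq:assemble} with this $R$. Let $\Omega,\Omega'$ be the resulting sets.
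Call the strings of $X_m$ \emph{rich} if $m\ge2R$, and \emph{poor} otherwise.

\paragraph{Rich strings.}
Suppose $m\ge2R$. Use two disjoint $R$-bit blocks of $f$ as the borrowed bits for the two slices.
The first item of Proposition~\ref{prop:borrow}, followed by~\eqref{eq:assemble}, gives an $\AC$ bijection $\Omega\times\Omega'\times\cc[m]\to X_m$.
Its domain is a disjoint union of $\poly(n)$ cubes.
So the rich strings are partitioned into $\poly(n)$ $\AC$ cubes.

\paragraph{Poor strings are rare.}
Concatenating two strings of $\Sl(\nu-m,e)$ and $m$ copies of $01$ shows that $\binom{\nu-m}{e}^2\le|X|$.
Hence $|X_m|\le n^m\sqrt{|X|}$, and the set $Y$ of poor strings has size at most $n^{2R}\sqrt{|X|}$.
Since $R=O(w/\ell^2)$ and $|X|\ge2^w$,
\[
2^{2R}|Y|\le2^{O(w/\ell)}\sqrt{|X|}\le2^{-w/4}|X| .
\]
As $w>\ell^4$, this is smaller than any inverse polynomial fraction of $|X|$.
Therefore one of the rich $\AC$ cubes, which we call the \emph{host}, has size at least $2^{2R}|Y|$.

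\paragraph{Absorbing the poor strings.}
For each $m<2R$, apply the second item of Proposition~\ref{prop:borrow} to both slices, and compose with~\eqref{eq:assemble}.
This partitions $Y$ into $\poly(n)$ sets $Y_j$, each with a bijection $D_j\colon\cc[b_j]\to Y_j$ and $\AC$ maps $U_j,D_j^*$ on $\cc[b_j]\times\cc[2R]$.
Each $U_j(z,\cdot)$ is a permutation of $\cc[2R]$, and $D_j^*(z,r)=D_j(z)$ whenever $U_j(z,r)=0^{2R}$.

We have $\sum_j2^{b_j+2R}=2^{2R}|Y|$.
By Lemma~\ref{lem:pack}(3), the domain of the host can be partitioned into one subcube of dimension $b_j+2R$ for each $j$, and at most $n+1$ further subcubes given by the binary expansion of the remaining volume.
Let $\phi_j\colon\cc[b_j]\times\cc[2R]\to X$ be the restriction of the host's map to the $j$th subcube, and let $H_j$ be its image.
Define two $\AC$ maps:
\[
z\mapsto\phi_j(z,0^{2R}),
\qquad\qquad
(z,r)\mapsto
\begin{cases}
D_j^*(z,r)&\text{if }U_j(z,r)=0^{2R},\\
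\phi_j(z,U_j(z,r))&\text{otherwise.}
\end{cases}
\]
For each $z$, as $r$ varies, the second map produces $D_j(z)$ once, and produces $\phi_j(z,r')$ once for each nonzero $r'$.
The first map produces the missing point $\phi_j(z,0^{2R})$.
So both maps are injective, and their images partition $H_j\cup Y_j$.

Doing this for every $j$ partitions $X$ into $\poly(n)$ $\AC$ cubes.
This proves Theorem~\ref{thm:slice}, and with it Corollary~\ref{cor:sym} and Theorem~\ref{thm:maj}.
\end{proof}

\section{Open Problems}

We close with three questions.

\begin{question}
The bijection of~\cite{BCS16} onto the Hamming ball is bi-Lipschitz but not in $\AC$.
Ours is in $\AC$, but we have no constant bound on its stretch.
Can one bijection have both properties?
\end{question}

\begin{question}
Can the size in Theorem~\ref{thm:bp} be made polynomial for all programs of polynomial width?
In particular, is there an $\AC$ mapping from $\Dict$ to every balanced halfspace with polynomially bounded integer weights?
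\end{question}

\begin{question}
We did not optimize the depth in Theorem~\ref{thm:maj}.
Is there a mapping from $\Dict$ to $\Maj$ in which every output bit has a DNF of polynomial size?
\end{question}

\end{document}
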